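# A parallel Laplacian solver with no inner iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the parallel Laplacian solver theorem of Sachdeva and Zhao, and remove a factor $\log\log n$ from both its work and its depth. Their algorithm uses random walks to build a block factorization, and an inner iterative solver to invert the blocks. We show that the same walks already supply the rows of a triangular factor, so the inner solver and its analysis are unnecessary. One application of a matrix Chernoff bound, proved here from the Golden–Thompson inequality, shows that this factor is a good preconditioner.

## 1. Introduction

Let $L$ be the Laplacian of a graph $G$ with $n\ge2$ vertices, $m$ edges and arbitrary positive weights. As in [SZ23], $G$ is connected. An *$\epsilon$-solution* of $Lx=b$ is a vector $\tilde x$ with $\|\tilde x-L^+b\|_L\le\epsilon\|L^+b\|_L$.

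### Previous results

Spielman and Teng [ST04] gave the first nearly linear time solver. Peng and Spielman [PS14] gave the first with nearly linear work and polylogarithmic depth. The solvers of [LPS15, KLP+16] eliminate almost independent sets of vertices and call a sparsifier. Kyng and Sachdeva [KS16] obtained a sequential $O(m\log^3n)$ time factorization by sampling alone. Its parallel versions in [BK24, BZ26] again call a sparsifier.

Sachdeva and Zhao [SZ23, Theorems 1.1 and 1.2] compute an $\epsilon$-solution in depth $O(\log^2n\log\log n\log\frac1\epsilon)$, preprocessing included. Their work is either

$$O\big(m\log^3n\log\log n\log\tfrac1\epsilon\big)\quad\text{or}\quad O\big((m+n\log^5n)\log n\log\log n\log\tfrac1\epsilon\big).$$

To my knowledge, theirs is the simplest previous proof of these bounds.

### What is new

**Theorem 1.** *Given $L$, $b\in\mathbb R^n$ and $0<\epsilon<1/2$, an $\epsilon$-solution can be computed with high probability in depth $O(\log^2n\log\frac1\epsilon)$ and work either*

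* *(a) $O(m\log^3n\log\frac1\epsilon)$, or*
* *(b) $O((m+n\log^5n)\log n\log\frac1\epsilon)$.*

Part (a) implies the main theorem of [SZ23] and is proved in Sections 2–5. Part (b) implies their variant for dense graphs and is proved in Section 6.

There are two new ingredients. Formula (1) reads a row of a triangular factor off the sampled walks. The rank-one form (4) lets a single martingale control both the sampled graphs and these rows. The resulting proof compares with [SZ23] as follows.

| In [SZ23] | Here |
|---|---|
| Inner Jacobi solver and its spectral analysis (Lemma 3.5) | Not needed |
| Perturbation of a block factorization (Lemma 3.6) and induction over levels (Theorem 3.10) | The cross term of the one martingale |
| Rejection sampling of 5-DD sets (Lemma 3.4) | One random two-colouring |
| Schur complements and their series expansion (Lemmas 3.7, 5.1) | One count of walks |
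| Matrix Freedman inequality, cited and based on Lieb's concavity theorem | A short proof from Golden–Thompson |

Several ideas are inherited. Edge splitting, the use of the resistance metric and the stopped martingale come from [KS16]. Almost independent sets come from [LPS15]. The rule that grows an edge into a walk comes from [DGGP19, SZ23]. Everything we need about them is proved below.

### Model and tools

We use the work–depth model with exact real arithmetic, and the same two standard primitives as [SZ23].

* A list of $M$ edges can be grouped by endpoint in $O(M)$ work and $O(\log M)$ depth, with high probability [BM10, GSSB15].
* After $O(M)$ work and $O(\log M)$ depth of preprocessing, one can sample from a distribution on $M$ items in $O(1)$ time [HS19].

The remaining operations are parallel loops, sums and prefix sums, which need no concurrent writes.

Besides textbook linear algebra and scalar probability, the analysis uses only the **Golden–Thompson inequality** [Gol65, Tho65]: $\operatorname{tr}e^{A+B}\le\operatorname{tr}(e^Ae^B)$ for real symmetric $A,B$.

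Throughout, $K=\lceil C\ln n\rceil$ for a large constant $C$. Every failure probability that we estimate is at most $\mathrm{poly}(n,K)\,e^{-\Omega(K)}$. It is therefore below any prescribed $n^{-c}$ once $C$ is large enough.

## 2. The algorithm

Fix a root $o$ in the vertex set $V$. Unless stated otherwise, vectors are functions on $V$ that vanish at $o$. Let $L_o$ be $L$ with row and column $o$ deleted. The energy

$$\mathcal E(x)=x^\top L_ox=\sum_{e=pq}w_e(x_p-x_q)^2$$

is positive definite. The effective resistance between $p$ and $q$ is

$$R(p,q)=\max_{x\ne0}\frac{(x_p-x_q)^2}{\mathcal E(x)}.$$

Both $\mathcal E$ and $R$ always refer to the original graph $G$. Call an edge $pq$ of weight $w$ **light** if $wR(p,q)\le K^{-2}$. Equivalently,

$$w(x_p-x_q)^2\le\mathcal E(x)/K^2\quad\text{for all }x.$$

Start from a multigraph $G_0$ on $V_0=V$, obtained by splitting the edges of $G$ into a total of $M\le K^2m$ light parallel edges. Splitting every edge into $K^2$ equal parts always works.

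For $k=0,\dots,K-1$, perform the following round on $G_k$. Here $w_{uv}$ is the total weight between $u$ and $v$ in $G_k$, and $d_u=\sum_vw_{uv}$. The random walk leaves $u$ along an incident edge $e$ with probability $w_e/d_u$.

1. **Choose vertices.** Colour each vertex of $V_k$ red or blue by an independent fair coin. Let $F_k$ consist of the red vertices $u\ne o$ that have weight at least $d_u/2$ to blue vertices. Put $V_{k+1}=V_k\setminus F_k$. For $u\in F_k$, put
$$c_u=\sum_{v\in V_{k+1}}w_{uv}\ \ge\ d_u/2.$$

2. **Grow walks.** Independently for each edge, orient it by a fair coin. Extend it at each end by a random walk that stops as soon as it is outside $F_k$, possibly after zero steps. This gives a directed walk $W$. Write $p,s,q$ for its *first, second and last* vertices. Counting edges with multiplicity, put
$$\omega=\Big(\sum_{e\in W}1/w_e\Big)^{-1}.$$

3. **Form the next graph.** The multigraph $G_{k+1}$ on $V_{k+1}$ has one edge $pq$ of weight $\omega$ for each sampled walk with $p\ne q$.

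4. **Output rows.** For $u\in F_k$, define row $u$ of a matrix $U$ by
$$(Ux)_u=\frac1{\sqrt{c_u}}\Big(\sum_{v\in V_{k+1}}w_{uv}(x_u-x_v)+2\sum_{W:\,s=u}\omega\,(x_p-x_q)\Big).\tag{1}$$
The second sum is over this round's walks. If $u$ is isolated, let its row be zero.

Each step from a vertex of $F_k$ leaves $F_k$ with probability at least $1/2$, so the walks terminate. The number of edges never increases.

Row $u\in F_k$ involves only $x_u$ and coordinates in $V_{k+1}$. Thus **$U$ is triangular**, even though $F_k$ may contain edges. If $F_k$ is independent, the first sum in (1) gives the usual Cholesky row. The second sum corrects for the edges inside $F_k$.

**Proposition 2.** *With high probability, $V_K=\{o\}$ and $\frac19L_o\preceq U^\top U\preceq2L_o$.*

## 3. Three lemmas

**Lemma 3.** *Every edge of every $G_k$ is light.*

*Proof.* We first recall why $R(p,q)\le R(p,v)+R(v,q)$. Adding a constant to $x$ changes neither its differences nor its energy, so here we may normalize $x_v=0$ instead of $x_o=0$. Changing sign if necessary, assume $x_p\ge x_q$. The positive and negative parts of $x$ satisfy $\mathcal E(x^+)+\mathcal E(x^-)\le\mathcal E(x)$, edge by edge. By Cauchy–Schwarz,

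$$x_p-x_q\le x_p^++x_q^-\le\sqrt{R(p,v)\mathcal E(x^+)}+\sqrt{R(v,q)\mathcal E(x^-)}\le\sqrt{\big(R(p,v)+R(v,q)\big)\mathcal E(x)}.$$

This proves the triangle inequality. For a walk $W$ of light edges it gives $R(p,q)\le\sum_{e\in W}1/(K^2w_e)=1/(K^2\omega)$. So the new edge is light, and the lemma follows by induction. ∎

Let $\mathcal E_k$ be the energy of $G_k$. Let $X_v$ be the first vertex outside $F_k$ on a random walk in $G_k$ from $v$, so that $X_v=v$ if $v\notin F_k$. Define $H_kx$ by replacing $x_u$ with $\mathbb E\,x_{X_u}$ for each $u\in F_k$ (with $0$ if $u$ is isolated). Thus $H_k$ overwrites the coordinates in $F_k$ using only those in $V_{k+1}$.

**Lemma 4.** *Conditional on $G_k$ and $F_k$, for all $x$ and all $u\in F_k$:*

* *(i) $\mathbb E\sum_{W:\,s=u}\omega=c_u/2$;*
* *(ii) $\mathbb E\,(Ux)_u=\sqrt{c_u}\,(x-H_kx)_u$;*
* *(iii) $\mathbb E\,\mathcal E_{k+1}(x)=\mathcal E_k(x)-\mathcal E_k(x-H_kx)$.*

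*Proof.* Consider a directed walk $W=(v_0,e_1,v_1,\dots,e_l,v_l)$, $l\ge1$, with its ends outside $F_k$ and its interior vertices in $F_k$. Put

$$\pi(W)=\frac{w_{e_1}\cdots w_{e_l}}{d_{v_1}\cdots d_{v_{l-1}}}.$$

The edge $e_i$ grows into $W$, with itself in position $i$, with probability $\pi(W)/(2w_{e_i})$. Summing over $i$, the expected number of sampled copies of $W$ is $\pi(W)/(2\omega)$. Their expected total weight is therefore $\pi(W)/2$.

Also, $\pi(W)$ is $w_{e_1}$ times the probability that a random walk from $v_1$ follows the rest of $W$. Hence, for any function $f$,

$$\mathbb E\sum_{W}\omega\,f(p,s,q)=\frac12\sum_{p\in V_{k+1}}\sum_{s\in V_k}w_{ps}\,\mathbb E f(p,s,X_s).\tag{2}$$

Taking $f=\mathbf 1[s=u]$ gives (i).

Put $h=H_kx$. Taking $f=2\cdot\mathbf 1[s=u](x_p-x_q)$ shows that the bracket in (1) has mean

$$\sum_{v\in V_{k+1}}w_{uv}\big((x_u-x_v)+(x_v-h_u)\big)=c_u(x_u-h_u).$$

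This gives (ii).

For (iii), let $L_k$ be the Laplacian of $G_k$. We have $(x_p-x_q)^2=x_p(x_p-x_q)+x_q(x_q-x_p)$, and $\pi$ is invariant under reversing a walk. So we may compute with $f=2x_p(x_p-x_q)$ in place of $(x_p-x_q)^2$, and (2) gives

$$\mathbb E\,\mathcal E_{k+1}(x)=\sum_{p\in V_{k+1}}h_p\sum_sw_{ps}(h_p-h_s)=\sum_{p\in V_{k+1}}h_p(L_kh)_p.$$

Conditioning on the first step of the walk shows that $L_kh$ vanishes on $F_k$. So the last sum equals $\mathcal E_k(h)$. Since $x-h$ is supported on $F_k$, the same fact gives $\mathcal E_k(x)=\mathcal E_k(h)+\mathcal E_k(x-h)$. ∎

The last lemma is a standard matrix Chernoff bound for adapted sequences (compare [Tro11]). The use of Golden–Thompson for such bounds goes back to [AW02, Oli09]. Inequalities between quadratic forms are meant to hold at every point.

**Lemma 5.** *Let $N$ be a fixed positive definite quadratic form on $\mathbb R^D$. Let $Y_1,\dots,Y_T$ be an adapted sequence of random quadratic forms, and let $\bar Y_i$ be the conditional mean of $Y_i$ given the past. Suppose that always $0\le Y_i\le\alpha N$ and $\sum_i\bar Y_i\le\mu N$. Then for $0<t\le2\mu$,*

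$$\Big|\sum_i(Y_i-\bar Y_i)\Big|\le tN$$

*except with probability at most $2D\,e^{-t^2/(4\alpha\mu)}$.*

*Proof.* Identify forms with symmetric matrices. After changing basis and rescaling, we may assume $N=I$ and $\alpha=1$. Fix $\theta=\pm t/(2\mu)$ and put $\phi=e^\theta-1$. Then $0\le\phi-\theta\le\theta^2$. By convexity of the exponential, $e^{\theta Y_i}\preceq I+\phi Y_i$.

Let $A_i=\sum_{j\le i}(\theta Y_j-\phi\bar Y_j)$. Condition on the past before step $i$, which fixes $B=A_{i-1}-\phi\bar Y_i$. Then

$$\mathbb E\operatorname{tr}e^{A_i}\le\mathbb E\operatorname{tr}\big(e^Be^{\theta Y_i}\big)\le\operatorname{tr}\big(e^B(I+\phi\bar Y_i)\big)\le\operatorname{tr}e^{B+\phi\bar Y_i}=\operatorname{tr}e^{A_{i-1}}.$$

The first inequality is Golden–Thompson. For the third, work in an eigenbasis of $B$. There Jensen's inequality gives $(e^{B+Z})_{jj}\ge e^{B_{jj}+Z_{jj}}\ge e^{B_{jj}}(1+Z_{jj})$ for every symmetric $Z$.

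It follows that $\mathbb E\operatorname{tr}e^{A_T}\le D$. Moreover, $A_T\succeq\theta\sum_i(Y_i-\bar Y_i)-\theta^2\mu I$. If the conclusion fails, then for one of the two signs of $\theta$ the matrix $A_T$ has an eigenvalue at least $|\theta|t-\theta^2\mu=t^2/(4\mu)$. Markov's inequality for $\operatorname{tr}e^{A_T}$ finishes the proof. ∎

## 4. Proof of Proposition 2

**All vertices but the root are eliminated.** A vertex $u\in V_k\setminus\{o\}$ is red with probability $1/2$. Independently, by symmetry between the colours, at least half of its weight goes to blue vertices with probability at least $1/2$. So $u\in F_k$ with probability at least $1/4$, and

$$\Pr[V_K\ne\{o\}]\le n(3/4)^K.$$

**The martingale.** We use quadratic forms in a *pair* of vectors $(x,y)$. Put $N(x,y)=\mathcal E(x)+\|y\|^2$. To each walk $W$ sampled in round $k$, attach the form

$$Y_W(x,y)=\omega\Big(x_p-x_q+\frac{y_s}{\sqrt{c_s}}\Big)^2,\tag{4}$$

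where the $y$ term is omitted if $s\notin F_k$. Let $\bar Y_W$ be the conditional mean of this form just before the walk is sampled. The walks of a round are independent given $G_k$ and $F_k$, so Lemma 4 applies to these means.

Let $\Delta_k$ be the sum of $Y_W-\bar Y_W$ over rounds $0,\dots,k-1$. The values $Y_W(x,0)$ of round $j$ add up to $\mathcal E_{j+1}(x)$. So Lemma 4(iii) telescopes to

$$\mathcal E(x)+\Delta_k(x,0)=\mathcal E_k(x)+\sum_{j<k}\mathcal E_j(x-H_jx).\tag{5}$$

Call $k$ **good** if $|\Delta_j|\le N/10$ for all $j\le k$. This is determined before round $k$ begins.

**In a good round, the means sum to at most $3N$.** By (5), $\mathcal E_k\le1.1\,\mathcal E$. We also have

$$Y_W\le2\omega(x_p-x_q)^2+2\omega y_s^2/c_s.\tag{6}$$

Sum (6) over the round and apply Lemma 4(iii) and (i). This gives $\sum_W\bar Y_W\le2\mathcal E_k(x)+\|y\|^2\le3N$.

**In a good round, each $Y_W$ is at most $6N/K^2$.** By Lemma 3, the first term of (6) is at most $2\mathcal E(x)/K^2$.

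For the second term, suppose $s\in F_k$ and put $z=H_0H_1\cdots H_{k-1}\mathbf 1_s$. This vector agrees with the indicator $\mathbf 1_s$ on $V_k$. It also satisfies $H_jz=z$ for $j<k$, because the maps applied after $H_j$ do not change coordinates in $V_j$. Hence (5) gives

$$0.9\,\mathcal E(z)\le\mathcal E_k(z)=d_s\le2c_s.$$

The first edge $e_1$ of $W$ is light, and $z$ changes by $1$ across it. Therefore $\omega\le w_{e_1}\le\mathcal E(z)/K^2\le3c_s/K^2$. So the second term of (6) is at most $6\|y\|^2/K^2$.

**With high probability, $K$ is good.** Replace $Y_W$ by zero in rounds that are not good, and pad each round with zeros to exactly $M$ terms. Apply Lemma 5 to this sequence with

$$\alpha=6/K^2,\qquad\mu=3K,\qquad t=1/10,\qquad D=2(n-1).$$

If some $k\le K$ is not good, the sum in Lemma 5 equals $\Delta_k$ for the first such $k$, and so violates the lemma's bound. Hence $K$ is good except with probability $4ne^{-K/7200}$.

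**Conclusion.** Assume that $K$ is good and $V_K=\{o\}$, so that $\mathcal E_K=0$. Fix any $x$ with $\mathcal E(x)=1$. Let $\bar U$ be the matrix of mean rows from Lemma 4(ii):

$$(\bar Ux)_u=\sqrt{c_u}\,(x-H_kx)_u\qquad(u\in F_k).$$

Every $z$ supported on $F_k$ satisfies

$$\sum_{u\in F_k}c_uz_u^2\le\mathcal E_k(z)\le3\sum_{u\in F_k}c_uz_u^2.$$

Indeed, the edges leaving $F_k$ contribute exactly $\sum c_uz_u^2$. The edges inside $F_k$ contribute at most $2\sum(d_u-c_u)z_u^2\le2\sum c_uz_u^2$.

Take $z=x-H_kx$ and sum over $k$. By (5), the middle terms add up to a number in $[0.9,1.1]$. Thus

$$0.3\le\|\bar Ux\|^2\le1.1.$$

It remains to compare $U$ with $\bar U$. The cross terms of the forms (4) are $2\omega(x_p-x_q)y_s/\sqrt{c_s}$. By (1), these are exactly the contributions of the walks to $y^\top Ux$. Subtracting their means, we obtain for every unit vector $y$

$$y^\top(U-\bar U)x=\frac{\Delta_K(x,y)-\Delta_K(x,-y)}2\le\frac{N(x,y)}{10}=\frac15.$$

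So $\|(U-\bar U)x\|\le1/5$, and

$$\tfrac13<\sqrt{0.3}-\tfrac15\le\|Ux\|\le\sqrt{1.1}+\tfrac15<\sqrt2.\qquad∎$$

## 5. Cost, and proof of Theorem 1(a)

**Building $U$.** Each round has at most $M$ edges, where $M\ge n-1$ and $\log M=O(\log n)$. Divide its at most $2M$ random walks into batches of $K$. Run the batches in parallel, each one sequentially.

Each step ends the current walk with probability at least $1/2$. So a batch takes more than $4K$ steps with probability at most

$$\Pr[\mathrm{Bin}(4K,\tfrac12)<K]\le e^{-K/2}.$$

The rest of a round consists of grouping, summing and building sampling tables. By a union bound, with high probability every round takes $O(M)$ work and $O(\log n)$ depth.

**Applying $U^{-1}$ and $U^{-\top}$.** The rows indexed by $F_k$ have $O(M)$ entries in total, which we store grouped by row and by column. Their $F_k\times F_k$ block is diagonal. Forward and back substitution therefore take $K$ stages, each consisting of a diagonal scaling and a sparse matrix–vector product.

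Thus building $U$ and applying $(U^\top U)^{-1}$ each cost $O(M\log n)$ work and $O(\log^2n)$ depth.

**Solving.** Subtract from $b$ its mean, which does not change $L^+b$, and delete coordinate $o$ to obtain $b_o$. The vector $x^*=L_o^{-1}b_o$, extended by zero at $o$, differs from $L^+b$ by a constant vector, which $\|\cdot\|_L$ ignores. Starting from $x=0$, iterate

$$x\leftarrow x+\tfrac19(U^\top U)^{-1}(b_o-L_ox).$$

Each step multiplies the error $x-x^*$ by $I-\frac19(U^\top U)^{-1}L_o$. This matrix is self-adjoint in the $L_o$ inner product. By Proposition 2, its eigenvalues lie in $[0,17/18]$. So $\lceil18\ln\frac1\epsilon\rceil$ steps give an $\epsilon$-solution, at a total cost of

$$O\big(M\log n\log\tfrac1\epsilon\big)\text{ work}\quad\text{and}\quad O\big(\log^2n\log\tfrac1\epsilon\big)\text{ depth}.\tag{7}$$

Taking $M=K^2m$ proves Theorem 1(a). ∎

## 6. Dense graphs: proof of Theorem 1(b)

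For an edge $e=pq$ of $G$, put $a_e=\sqrt{w_e}(\mathbf 1_p-\mathbf 1_q)$, with coordinate $o$ deleted. Its leverage score is

$$\ell_e=w_eR(p,q)=a_e^\top L_o^{-1}a_e\le1.$$

We will compute numbers $\tau_e\in[\ell_e,1]$ with $\sum_e\tau_e=O(nK^3)$. Splitting each $e$ into $\lceil K^2\tau_e\rceil$ equal parts then gives $M=O(m+nK^5)$ light edges, and (7) yields part (b).

As in [SZ23], we combine uniform sampling [CLM+15] with random projection [SS08]. Taking a quantile of independent trials lets us use only first and second moments.

**One trial.** Let $S$ contain each edge independently with probability $K^{-3}$, with its original weight. Add an edge of weight $w_{\min}/n^2$ from $o$ to every other vertex, where $w_{\min}$ is the least weight in $G$. Let $L'$ be the Laplacian of this connected graph, with row and column $o$ deleted.

Cauchy–Schwarz along a path to $o$ gives $x_v^2\le n\mathcal E(x)/w_{\min}$. Hence $L'\preceq2L_o$, and

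$$\sigma_e:=a_e^\top(L')^{-1}a_e\ge\ell_e/2.$$

Run the algorithm of Section 2 on this graph to get a factor $U$ of $L'$. Draw a vector $\xi$ of independent random signs, and put

$$Z_e=(a_e^\top U^{-1}\xi)^2,\qquad T_e=\min(1,16Z_e).$$

If $U$ is incomplete or singular, put $T_e=0$. The conclusion of Proposition 2 holds with probability at least $0.99$; call this event *success*.

**A trial often overestimates.** On success, $\mathbb E_\xi Z_e=a_e^\top(U^\top U)^{-1}a_e$ lies in $[\sigma_e/2,\,9\sigma_e]$. For random signs, $\mathbb E_\xi Z_e^2\le3(\mathbb E_\xi Z_e)^2$. The Paley–Zygmund inequality then gives $Z_e\ge\frac14\mathbb E_\xi Z_e\ge\ell_e/16$ with probability at least $3/16$. Therefore

$$\Pr[T_e\ge\ell_e]\ge0.99\cdot\tfrac3{16}>\tfrac16.$$

**A trial usually has a small sum.** Let $r_e$ be the value of $\sigma_e$ computed with $S\setminus\{e\}$ in place of $S$. Then $r_e\ge\sigma_e$, and $r_e$ is independent of whether $e\in S$. If $e\in S$, the Sherman–Morrison formula gives $\sigma_e=r_e/(1+r_e)\ge\frac12\min(1,r_e)$. Since $\sum_{e\in S}a_ea_e^\top\preceq L'$, we have $\sum_{e\in S}\sigma_e\le n$. Thus

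$$n\ge\mathbb E\sum_{e\in S}\sigma_e\ge\frac1{2K^3}\sum_e\mathbb E\min(1,r_e)\ge\frac1{2K^3}\sum_e\mathbb E\min(1,\sigma_e).$$

On success, $\mathbb E_\xi T_e\le144\min(1,\sigma_e)$. Hence $\mathbb E\big[\mathbf 1_{\rm success}\sum_eT_e\big]\le288\,nK^3$.

Call a trial *heavy* if $\sum_eT_e>\beta:=28800\,nK^3$. By Markov's inequality, and allowing for failure, a trial is heavy with probability at most $1/100+1/100=1/50$.

**Combining trials.** Run $20K$ independent trials in parallel, and let $\tau_e$ be the $2K$-th largest value of $T_e$. By Hoeffding's inequality and a union bound, with high probability both of the following hold:

* for every $e$, at least $2K$ trials have $T_e\ge\ell_e$;
* at most $K$ trials are heavy.

The first gives $\tau_e\ge\ell_e$. By the second, each $e$ has $T_e\ge\tau_e$ in at least $K$ trials that are not heavy. Summing over all edges and all trials that are not heavy gives $K\sum_e\tau_e\le20K\beta$. So $\sum_e\tau_e=O(nK^3)$, as required.

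**Cost.** By the Chernoff bound, $|S|\le2m/K^3+K$ except with probability $e^{-K}$. By Section 5, a trial then costs $O(m+nK^3)$ work and $O(\log^2n)$ depth. Selecting $\tau_e$ takes $O(K)$ time per edge. The total is $O(m\log n+n\log^4n)$ work and $O(\log^2n)$ depth, which is within the bounds of part (b). ∎

## References

[AW02] R. Ahlswede and A. Winter. Strong converse for identification via quantum channels. *IEEE Trans. Inform. Theory* 48, 2002.

[BK24] Y. Baumann and R. Kyng. A framework for parallelizing approximate Gaussian elimination. SPAA 2024.

[BM10] G. Blelloch and B. Maggs. Parallel algorithms. In *Algorithms and Theory of Computation Handbook*, 2010.

[BZ26] Y. Baumann and G. Zöcklein. Parallel spectral graph sparsification via low diameter decompositions. arXiv:2607.25059.

[CLM+15] M. Cohen, Y. T. Lee, C. Musco, C. Musco, R. Peng and A. Sidford. Uniform sampling for matrix approximation. ITCS 2015.

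[DGGP19] D. Durfee, Y. Gao, G. Goranci and R. Peng. Fully dynamic spectral vertex sparsifiers and applications. STOC 2019.

[Gol65] S. Golden. Lower bounds for the Helmholtz function. *Phys. Rev.* 137, 1965.

[GSSB15] Y. Gu, J. Shun, Y. Sun and G. Blelloch. A top-down parallel semisort. SPAA 2015.

[HS19] L. Hübschle-Schneider and P. Sanders. Parallel weighted random sampling. ESA 2019.

[KLP+16] R. Kyng, Y. T. Lee, R. Peng, S. Sachdeva and D. Spielman. Sparsified Cholesky and multigrid solvers for connection Laplacians. STOC 2016.

[KS16] R. Kyng and S. Sachdeva. Approximate Gaussian elimination for Laplacians: fast, sparse, and simple. FOCS 2016.

[LPS15] Y. T. Lee, R. Peng and D. Spielman. Sparsified Cholesky solvers for SDD linear systems. arXiv:1506.08204.

[Oli09] R. I. Oliveira. Concentration of the adjacency matrix and of the Laplacian in random graphs with independent edges. arXiv:0911.0600.

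[PS14] R. Peng and D. Spielman. An efficient parallel solver for SDD linear systems. STOC 2014.

[SS08] D. Spielman and N. Srivastava. Graph sparsification by effective resistances. STOC 2008.

[ST04] D. Spielman and S.-H. Teng. Nearly-linear time algorithms for graph partitioning, graph sparsification, and solving linear systems. STOC 2004.

[SZ23] S. Sachdeva and Y. Zhao. A simple and efficient parallel Laplacian solver. SPAA 2023; arXiv:2304.14345.

[Tho65] C. Thompson. Inequality with applications in statistical mechanics. *J. Math. Phys.* 6, 1965.

[Tro11] J. Tropp. Freedman's inequality for matrix martingales. *Electron. Commun. Probab.* 16, 2011.

*Further credit.* Random walks were used earlier to estimate triangular factors, with a different estimator, by H. Qian and S. Sapatnekar, Stochastic preconditioning for iterative linear equation solvers, arXiv:math/0609672.
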